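\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\tr{\mathop{\rm tr}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\op{{\rm op}}
\begin{document}

\title{The Critical Resolution of Continuous Data Assimilation\\
under a Fixed Large-Scale Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how fine the observations of a periodic Navier--Stokes flow must
be, in order to recover it, when the force is held fixed and the viscosity
$\nu$ tends to zero. For flows that remain uniformly smooth we find the
sharp order of the answer. In two dimensions the critical length is
$\nu^{1/4}$, far above the dissipation length $\nu^{1/2}$. With a linear
drag $\alpha$ it is $\max\{\nu^{1/4},\alpha^{1/2}\}$, which does not shrink
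with the viscosity. In three dimensions it is the Kolmogorov length of the
flow. The lower bounds hold for every algorithm that uses low Fourier modes
or volume elements. They are produced by explicit forces with finitely many
Fourier modes, which are steady in the presence of a uniform wind, or
equivalently periodic in time. Thus the number of determining modes of such
a force can grow like a power of the Reynolds number. The same forces give
a global attractor of dimension at least $c\nu^{-1/2}$ in two dimensions,
and the full Landau--Lifshitz number of unstable modes in three.
\end{abstract}

\section{Introduction}

Continuous data assimilation reconstructs an unknown solution of a
dissipative equation from coarse observations of it. The basic quantitative
question is how coarse these may be. Azouani, Olson and Titi \cite{AOT}
approximate a solution of $du/dt={\cal F}(u)$ by solving
\begin{equation}\label{aot}
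 \frac{dv}{dt}={\cal F}(v)-\mu\big(I_h(v)-I_h(u)\big),
\end{equation}
where $I_h$ interpolates observations of spatial resolution $h$. For the
periodic two-dimensional Navier--Stokes equations they prove convergence
when $h^{-2}$ exceeds a multiple of $G(1+\log(1+G))$. Here the Grashof
number $G$ is proportional to $\|f\|_{L^2}/\nu^2$. Up to the logarithm, this
is the bound of Jones and Titi \cite{JT} on the number of determining modes,
nodes and volume elements.

Computations suggest that much less is needed. Olson and Titi
\cite{OT03,OT08} fixed the shape of a force with finitely many Fourier modes
and increased $G$. They saw the number of modes required for assimilation
level off, and asked for an analytic explanation. With a linear drag,
Inubushi and Caulfield \cite{IC} found a critical resolution near the
forcing scale. In three dimensions, by contrast, simulations place it near
the Kolmogorov length \cite{YYK,LME,ISKG}.

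The known lower bounds on the number of degrees of freedom do not decide
these matters, because they change the problem as $G$ grows. Babin and
Vishik \cite{BV} elongate the domain. Liu \cite{Liu} and Ilyin, Miranville
and Titi \cite{IMT} (see also \cite{IT}) move the force to higher and higher
wave numbers. Whether the number of degrees of freedom must grow for a
\emph{fixed} force is a question that goes back to Kolmogorov, see
\cite{Arnold}. For a force in the lowest eigenspace it does not grow, by a
theorem of Marchioro \cite{Mar}. We know of no published example of a fixed
force with finitely many modes for which it does.

We consider, on $\Omega=(\R/2\pi\Z)^d$ with $d=2$ or $3$, the system
\begin{equation}\label{nse}
 \frac{\partial u}{\partial t}+(e\cdot\nabla)u-\nu\Delta u+\alpha u
 +(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0 .
\end{equation}
The fields $u$ and $f$ have zero average, $\alpha\ge0$ is a drag, and $e$ is
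a constant vector, the wind. When $\alpha=0$ the field $u+e$ solves the
usual Navier--Stokes equations with mean velocity $e$. Also $u(x+te,t)$
solves (\ref{nse}) without wind and with the force $f(x+te)$. A steady force
with a wind along a coordinate axis is therefore a time-periodic force in
the setting of \cite{AOT}.

We allow linear interpolants that satisfy, for periodic fields $\varphi$,
\begin{equation}\label{interp1}
 \|\varphi-I_h\varphi\|_{L^2}^2\le c_0h^2\|\nabla\varphi\|_{L^2}^2,
\end{equation}
as low Fourier modes and volume elements do, or the weaker inequality
\begin{equation}\label{interp2}
 \|\varphi-I_h\varphi\|_{L^2}^2\le c_0h^2\|\nabla\varphi\|_{L^2}^2
 +c_0^2h^4\|\Delta\varphi\|_{L^2}^2,
\end{equation}
which also covers nodal values. In two dimensions we smooth the feedback in
(\ref{aot}), and solve
\begin{equation}\label{alg}
 \frac{dv}{dt}={\cal F}(v)-\mu A^{-1}I_h^*\big(I_hv-I_hu\big),
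\end{equation}
where $A$ is the Stokes operator. The symmetric form $I_h^*I_h$ is used in
\cite{GNT}, and weighting by a power of $A$ is used in the 3DVAR filter of
\cite{BLSZ}.

Our lower bounds say that the data do not contain enough information. Let
$f$ be steady and let $\bar u$ be a steady solution. We say that there is
\emph{hidden motion at wave number $k$} if (\ref{nse}) has two different
solutions, defined and bounded in $L^2$ for all $t\in\R$, such that
\begin{itemize}
\item both have period $2\pi/k$ in $x_1$, and their averages over $x_1$
agree at all times;
\item both are smooth for $t\le0$ and tend to $\bar u$ in $C^\infty$ as
$t\to-\infty$.
\end{itemize}
In three dimensions they are Leray--Hopf solutions for $t>0$.

Suppose there is hidden motion at every integer $k\in[K/2,K]$. Then two
different solutions share all Fourier coefficients of wave number less than
$K/2$, at all times. The same is true of the cell averages on any uniform
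grid with at most $K/2$ cells per side, since the number of cells per side
divides some such $k$. Shifting the two solutions in time gives, for every
$T$, two flows which produce identical data on $[0,T]$ and are a fixed
distance apart at time $T$. On $[0,T]$ they can be taken as close to
$\bar u$ in $C^3$ as we like, independently of $T$. Hence no algorithm using
these data converges uniformly, even within a class of uniformly smooth
flows.

Section 2 contains the functional setting and two general lemmas. Section 3
treats two dimensions and Section 4 treats three. In the statements below,
an eigenvalue of the linearization at $\bar u$ is called unstable if its
real part is positive, and eigenvalues are counted with algebraic
multiplicity.

\begin{theorem}\label{main2}
Let $d=2$.

{\rm(a)} Let $u$ be a strong solution of (\ref{nse}), for any force and
wind, with $\|\nabla\Delta u(t)\|_{L^\infty}\le M$ on $[0,T]$. Let
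$\mu\ge4M$. Suppose that either
\[
 I_h\hbox{ satisfies (\ref{interp2}) and }\ 16c_0^2Mh^4\le\nu,
 \quad\hbox{or}\quad
 I_h\hbox{ satisfies (\ref{interp1}) and }\ 4c_0Mh^2\le\alpha .
\]
Then the solution of (\ref{alg}), with any initial value in $V$, satisfies
\[
 \|\nabla(v-u)(t)\|_{L^2}^2\le e^{-(\nu+\alpha)t}
 \|\nabla(v-u)(0)\|_{L^2}^2\qquad\hbox{on }[0,T].
\]

{\rm(b)} Let $e=e_2$ and $f=F(x_2)e_1$, where $F$ is smooth, $\int F=0$ and
$\int F^3\ne0$; for example $F=\cos x_2+\cos2x_2$. There are positive
constants $c$, $c'$ and $K_0$, depending only on $F$, such that the
following holds whenever
\[
 K:=c\min\{\nu^{-1/4},\alpha^{-1/2}\}\ge K_0 .
\]
There is hidden motion at every integer $k\in[K/2,K]$. For each such $k$
there are also two solutions of period $2\pi/k$ in $x_1$, with equal
averages over $x_1$, whose difference does not tend to zero as
$t\to+\infty$. The steady solution $\bar u$ given by (\ref{U}) has at least
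$c'K^2$ unstable eigenvalues, and the global attractor has Hausdorff
dimension at least $c'K^2$.
\end{theorem}

\noindent
The steady solution in (b) is bounded in $C^\infty$ uniformly in $\nu$ and
$\alpha$. The two parts therefore concern the same class of flows, and in
that class the critical resolution is of order
$\max\{\nu^{1/4},\alpha^{1/2}\}$. Without drag, the number of determining
modes of this fixed force is at least a multiple of $\nu^{-1/2}$, that is,
of $G^{1/4}$. So the leveling off seen in \cite{OT08} cannot be a theorem
for all forces with finitely many modes in the setting of \cite{AOT}. With
any positive drag it is a theorem for uniformly smooth flows.

\begin{theorem}\label{main3}
Let $d=3$ and $\alpha=0$.

{\rm(a)} Let $u$ be a smooth solution of (\ref{nse}) with
$\|\nabla u(t)\|_{L^\infty}\le M$ on $[0,T]$. If $I_h$ satisfies
(\ref{interp1}), $\mu\ge2M$ and $\mu c_0h^2\le\nu$, then every Leray--Hopf
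solution of (\ref{aot}) satisfies
$\|(v-u)(t)\|_{L^2}^2\le e^{-\nu t}\|(v-u)(0)\|_{L^2}^2$ on $[0,T]$.

{\rm(b)} Let $e=e_3$ and $f=-2\cos x_2\sin x_3\,e_1$. There are positive
constants $c$ and $C$ such that, for all small $\nu$, there is hidden motion
at every integer $k\in[K/2,K]$, where $K=c\nu^{-1/2}$. The number of
unstable eigenvalues of the steady solution $\bar u$ given by (\ref{a}) lies
between $C^{-1}\nu^{-3/2}$ and $C\nu^{-3/2}$.

{\rm(c)} For the force and wind in {\rm(b)} and every $\mu_0>0$, there is
$c(\mu_0)>0$ with the following property for all small $\nu$. Let
${\cal K}$ be any linear operator on $H$ of norm at most $\mu_0$ and rank at
most $c(\mu_0)\nu^{-3/2}$. Then $v=\bar u$ is an unstable solution of
$dv/dt={\cal F}(v)-{\cal K}(v-\bar u)$.
\end{theorem}

\noindent
Part (a) is the usual energy estimate, as in \cite[Proposition 1]{AOT}, and
is included for comparison. The flow in (b) dissipates energy at the rate
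$\epsilon=2\nu/(1+4\nu^2)$ per unit mass, so its Kolmogorov length
$\ell=(\nu^3/\epsilon)^{1/4}$ is of order $\nu^{1/2}$. Thus the data must
resolve $\ell$, and the number of unstable modes is of order $\ell^{-3}$.
This is the Landau--Lifshitz count, which appears as an upper bound in the
work of Constantin, Foias, Manley and Temam \cite{CFMT,CFT}. By (c), no
choice of observables lowers this count for nudging with a bounded gain.

In both examples the wind carries every particle around the torus in the
same time. A small-scale disturbance is then not sheared away. It returns to
its original wave vector after each period, and whatever it has gained
accumulates. The short-wave equations used in Section 4 are those of
Lifschitz and Hameiri \cite{LH} and Friedlander and Vishik \cite{FV}, and
their Floquet analysis follows Bayly \cite{Bayly}. We turn them into a count
of viscous eigenvalues by computing traces. The use of short spatial periods
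to hide a solution from its low modes also appears in \cite{TV}.

\section{Preliminaries}

Let $H$ and $V$ be the spaces of periodic, divergence-free, zero-average
fields in $L^2$ and $H^1$. We normalize $\Omega$ to have measure one, write
$(\cdot,\cdot)$ for the $L^2$ inner product, and put $|u|=\|u\|_{L^2}$ and
$\|u\|=|\nabla u|$. Let $P$ be the Leray projector, $A=-P\Delta$ and
$B(u,v)=P(u\cdot\nabla v)$. The smallest eigenvalue of $A$ is $1$. We recall
from \cite{CF} that
\begin{equation}\label{skew}
 (B(u,v),w)=-(B(u,w),v),
\end{equation}
and that in two dimensions
\begin{equation}\label{enst}
 (B(w,w),Aw)=0,\qquad
 (B(u,w)+B(w,u),Aw)=-(B(w,w),Au).
\end{equation}
Angle brackets denote averages. The operator norm and the trace norm are
written $\|\cdot\|_\op$ and $\|\cdot\|_{\rm tr}$. Constants $c$ and $C$ never
depend on $\nu$, $\alpha$ or $k$.

In both examples the force is steady, parallel to $e_1$ and independent of
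$x_1$. So is the steady solution $\bar u$, which solves the linear equation
$(e\cdot\nabla-\nu\Delta+\alpha)\bar u=f$. The linearization at $\bar u$ is
\[
 Lw=-e\cdot\nabla w-\nu Aw-\alpha w-B(\bar u,w)-B(w,\bar u),
\]
acting on the complexification of $H$. It generates an analytic semigroup
and has compact resolvent. It preserves the space of fields of the form
$e^{ikx_1}$ times a function of the other variables, which we call the $k$th
\emph{sector}.

We use the standard invariant manifolds of a steady state, see
\cite{BV,Henry,CHT}. The local unstable manifold has dimension equal to the
number of unstable eigenvalues. It consists of values of solutions that are
defined for $t\le0$ and tend to the steady state as $t\to-\infty$. The local
center-stable manifold is a $C^1$ manifold whose codimension is the same
number. It contains every initial value whose orbit stays close enough to
the steady state.

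\begin{lemma}\label{hide}
Suppose $L$ has an unstable eigenvalue in the $k$th sector, $k\ge1$. Then
there is hidden motion at wave number $k$. If $d=2$, there are also two
solutions of period $2\pi/k$ in $x_1$, with equal averages over $x_1$, whose
difference does not tend to zero in $H$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
First, $\bar u$ is the only solution that is independent of $x_1$, smooth,
and bounded in $H$ on $(-\infty,0]$. Indeed, the components of such a
solution other than $u_1$ solve the unforced equations in one dimension
less. They decay at a uniform exponential rate, so they vanish. Then
$u-\bar u$ solves a homogeneous advection--diffusion equation, and vanishes
for the same reason.

The space $H_k$ of fields of period $2\pi/k$ in $x_1$ is invariant, and
$\bar u$ has an unstable eigenvalue in it. The unstable manifold in $H_k$
gives a solution $u\ne\bar u$ on $(-\infty,0]$ that tends to $\bar u$ as
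$t\to-\infty$. By parabolic smoothing the convergence is in $C^\infty$.
Continue $u$ for $t>0$ as a Leray--Hopf solution in $H_k$; it stays bounded
in $H$. By the first paragraph $u$ depends on $x_1$. Hence some translate
$\tau_su=u(\cdot+se_1,\cdot)$ differs from $u$ for $t\le0$. This translate
is a solution with the same average over $x_1$, so we have hidden motion.

Now let $d=2$, and let $S(t)$ be the solution semigroup on $H_k$. Suppose
that $u-\tau_su\to0$ for every solution in $H_k$ and every $s$. Averaging in
$s$ shows that $u$ minus its average over $x_1$ tends to zero. The
$\omega$-limit set of $u$ then consists of values of complete bounded
solutions independent of $x_1$, and so $u\to\bar u$. Let $W$ be the closed
set of initial values whose orbits stay in a small closed ball around
$\bar u$. We have shown that $H_k=\bigcup_nS(n)^{-1}W$. By Baire's theorem
some $S(n)$ maps an open set into $W$, and hence into the center-stable
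manifold. At a point of this open set, the range of $DS(n)$ lies in a proper
closed subspace. But this range is dense, by backward uniqueness for the
adjoint linearized equation. This is a contradiction.
\end{proof}

\begin{lemma}\label{count}
Let $Q$ be of trace class, with $\|Q\|_\op\le C_0$. Let $N$ be the number of
its eigenvalues of modulus greater than one. Then for every $n\ge1$
\[
 C_0^{-n}\big(|\tr Q^n|-\|Q\|_{\rm tr}\big)\le N\le\|Q\|_{\rm tr}.
\]
\end{lemma}

\begin{proof}
Let $z_j$ be the eigenvalues. Weyl's inequality gives
$\sum|z_j|\le\|Q\|_{\rm tr}$ and Lidskii's theorem gives
$\tr Q^n=\sum z_j^n$, see \cite{Simon}. The upper bound follows at once. For
the lower bound, the eigenvalues in the closed unit disc contribute at most
$\|Q\|_{\rm tr}$ to $|\tr Q^n|$, and each of the others contributes at most
$C_0^n$.
\end{proof}

\section{The Two-Dimensional Case}

In this section we prove Theorem \ref{main2}. We begin with the algorithm.
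The feedback $J_h=A^{-1}I_h^*I_h$ is the bounded operator from $D(A)$ to $H$
defined by
\[
 (J_hw,A\varphi)=(I_hw,I_h\varphi)\qquad\hbox{for all }\varphi\in D(A).
\]

\begin{proposition}\label{conv}
Under the hypotheses of Theorem \ref{main2}{\rm(a)}, equation (\ref{alg})
has a unique solution in $C([0,T];V)\cap L^2(0,T;D(A))$, and $w=v-u$
satisfies $\|w(t)\|^2\le e^{-(\nu+\alpha)t}\|w(0)\|^2$.
\end{proposition}

\begin{proof}
The error solves
\[
 \frac{dw}{dt}+e\cdot\nabla w+\nu Aw+\alpha w+B(u,w)+B(w,u)+B(w,w)
 =-\mu J_hw .
\]
Take the inner product with $Aw$. By (\ref{enst}) and then (\ref{skew}),
\begin{equation}\label{key}
 \frac12\frac d{dt}\|w\|^2+\nu|Aw|^2+\alpha\|w\|^2+\mu|I_hw|^2
 =-(B(w,Au),w)\le M|w|^2 .
\end{equation}
The right side contains no derivative of $w$, which is the source of the
gain. If (\ref{interp2}) holds, then
\[
 |w|^2\le2|I_hw|^2+2c_0h^2\|w\|^2+2c_0^2h^4|Aw|^2 .
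\]
Since $2c_0h^2\|w\|^2\le2c_0h^2|w||Aw|\le\frac12|w|^2+2c_0^2h^4|Aw|^2$, we
obtain
\[
 M|w|^2\le4M|I_hw|^2+8c_0^2Mh^4|Aw|^2\le\mu|I_hw|^2+\frac\nu2|Aw|^2 .
\]
Under the second hypothesis we have instead
\[
 M|w|^2\le2M|I_hw|^2+2c_0Mh^2\|w\|^2\le\mu|I_hw|^2+\frac\alpha2\|w\|^2 .
\]
In either case $\frac d{dt}\|w\|^2+\nu|Aw|^2+\alpha\|w\|^2\le0$, and the
decay follows.

The Galerkin approximations of $w$ satisfy the same inequality, which gives
existence. Uniqueness follows from the usual estimate in $V$ for the
difference of two solutions, in which the feedback has a favorable sign.
\end{proof}

We turn to the lower bound. Write $(x,y)=(x_1,x_2)$. The steady solution is
\begin{equation}\label{U}
 \bar u=U(y)e_1,\qquad U'-\nu U''+\alpha U=F,\qquad\langle U\rangle=0 .
\end{equation}
By Fourier series $U$ is bounded in $C^\infty$, and $U'\to F$ in $C^\infty$
as $\nu,\alpha\to0$. Let $Y$ be a periodic primitive of $U$. In the $k$th
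sector we describe a perturbation by its stream function $\psi(y)e^{ikx}$
and by $\theta=\Delta_k\psi$, where $\Delta_k=\partial_y^2-k^2$. Then $L$
becomes
\[
 L_k\theta=-\theta'-ikU\theta+ikU''\Delta_k^{-1}\theta
 +\nu\Delta_k\theta-\alpha\theta .
\]
We write $\|\cdot\|_2$ for the normalized $L^2$ norm on the circle, and note
that
\begin{equation}\label{green}
 \|\Delta_k^{-1}\|_\op\le k^{-2},\qquad
 \|\partial_y\Delta_k^{-1}\|_\op\le k^{-1}.
\end{equation}

\begin{lemma}\label{eig}
Let ${\cal I}$ be a compact interval. Suppose that $k$ is large,
$\nu k^4\le1$, $\alpha k^2\le1$, and $n$ is an integer with
$n/k\in{\cal I}$. Then $L_k$ has an eigenvalue $\lambda$ with
$|\lambda+in|<1/2$, and a corresponding eigenfunction $\theta$ with
\[
 \|\theta-\theta_0\|_2\le C/k,\qquad\|\theta'\|_2\le Ck,
 \qquad\hbox{where}\quad\theta_0=e^{iny-ikY}.
\]
\end{lemma}

\begin{proof}
We have $e^{ikY}L_ke^{-ikY}=T_0+R$, where
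$T_0=-\partial_y+\nu\partial_y^2$ and
\[
 R=ikU''e^{ikY}\Delta_k^{-1}e^{-ikY}
 -\nu\big(2ikU\partial_y+ikU'+k^2U^2+k^2\big)-\alpha .
\]
The operator $T_0$ is diagonal in the basis $e^{ijy}$, with eigenvalues
$-ij-\nu j^2$. Let $\Gamma$ be the circle $|z+in|=1/2$. Since
$\nu n^2\le C/k^2$, the eigenvalue with $j=n$ lies inside $\Gamma$, at
distance at least $1/4$ from it. The others lie outside, at distance at
least $|j-n|/2$. Hence on $\Gamma$
\[
 \|(z-T_0)^{-1}\|_\op\le4,\qquad\|\partial_y(z-T_0)^{-1}\|_\op\le Ck,
\]
and by (\ref{green})
\[
 \|R(z-T_0)^{-1}\|_\op\le C(k^{-1}+\nu k^2+\alpha)\le C/k .
\]
For large $k$ the Neumann series for $(z-T_0-R)^{-1}$ converges on $\Gamma$.
The Riesz projection $\Pi$ of $T_0+R$ for $\Gamma$ is therefore within $C/k$
of the orthogonal projection onto $e^{iny}$, so it has rank one. The same
series gives $\|\partial_y\Pi\|_\op\le Ck$. Take
$\theta=e^{-ikY}\Pi e^{iny}$.
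\end{proof}

\begin{proposition}\label{grow}
Let $g(p)=p/(1+p^2)^2$ and $s=n/k$. The eigenvalue in Lemma \ref{eig}
satisfies
\begin{equation}\label{rate}
 \Re\lambda\ge\frac{\sigma(s)}{k^2}-\frac C{k^3}-C\nu k^2-\alpha,
 \qquad\hbox{where}\quad
 \sigma(s)=-\frac12\big\langle(U')^3g''(s-U)\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=\Delta_k^{-1}\theta$. Multiply $L_k\theta=\lambda\theta$ by
$\bar\theta$, average, and take real parts. One integration by parts gives
$\Re\langle ikU''\psi\bar\theta\rangle
=k\Im\langle U'''\psi\bar\psi'\rangle$. Thus
\begin{equation}\label{balance}
 (\Re\lambda+\alpha)\|\theta\|_2^2
 =k\Im\langle U'''\psi\bar\psi'\rangle
 -\nu\big(\|\theta'\|_2^2+k^2\|\theta\|_2^2\big).
\end{equation}
Put $p=s-U$, so that $\theta_0'=ikp\theta_0$, and let
$\psi_0=-\theta_0/\big(k^2(1+p^2)\big)$. Direct differentiation gives
\[
 \psi_0'=ikp\psi_0+O(k^{-2}),\qquad\Delta_k\psi_0=\theta_0+O(k^{-1}).
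\]
By Lemma \ref{eig} and (\ref{green}) it follows that
$\|\psi-\psi_0\|_2\le Ck^{-3}$ and $\|\psi'-\psi_0'\|_2\le Ck^{-2}$. Since
$|\theta_0|=1$ pointwise,
\[
 k\Im\langle U'''\psi\bar\psi'\rangle
 =-k^{-2}\langle U'''g(s-U)\rangle+O(k^{-3}).
\]
Two more integrations by parts give
\[
 -\langle U'''g(s-U)\rangle=-\langle U''U'g'(s-U)\rangle=\sigma(s).
\]
Finally $\|\theta\|_2^2=1+O(1/k)$ and $\|\theta'\|_2\le Ck$, so
(\ref{balance}) implies (\ref{rate}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) is Proposition \ref{conv}. For (b), consider first the limiting
profile, for which $U'=F$. Since $g''(p)=12p^{-5}+O(|p|^{-7})$ at infinity,
\[
 \sigma(s)=-6\langle F^3\rangle s^{-5}+O(s^{-6})
 \qquad\hbox{as }|s|\to\infty .
\]
Because $\langle F^3\rangle\ne0$, this is positive for all large $|s|$ of
one sign. By continuity there are a compact interval ${\cal I}$ of positive
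length and $\sigma_0>0$ such that $\sigma\ge\sigma_0$ on ${\cal I}$ for all
small $\nu$ and $\alpha$.

If $k\le K$, then $\nu k^4\le c^4$ and $\alpha k^2\le c^2$. Choose $c$ small
and then $K_0$ large. For $K/2\le k\le K$ and $n/k\in{\cal I}$, inequality
(\ref{rate}) gives $\Re\lambda\ge\sigma_0/(2k^2)$. Lemma \ref{hide} now
gives the hidden motion and the pair of solutions that do not converge to
each other.

The eigenvalues for different $n$ lie in disjoint discs. So each of these
sectors contains at least $|{\cal I}|k/2$ unstable eigenvalues, and together
they contain at least $c'K^2$. The unstable manifold of $\bar u$ lies in the
global attractor, which gives the bound on the dimension.
\end{proof}

\section{The Three-Dimensional Case}

In this section we prove Theorem \ref{main3}. The steady solution for the
force in part (b) is
\begin{equation}\label{a}
 \bar u=a(x_2,x_3)e_1,\qquad
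 a=\frac{2\cos x_2\,(\cos x_3-2\nu\sin x_3)}{1+4\nu^2},
\end{equation}
and $a\to a_0=2\cos x_2\cos x_3$ in $C^\infty$ as $\nu\to0$. Let $X_t$ be
the flow of $e_3+\bar u$, lifted to $\R^3$. Since $a$ has zero average in
$x_3$,
\begin{equation}\label{return}
 X_{2\pi}(x)=x+2\pi e_3\qquad\hbox{for every }x .
\end{equation}
Put $Q=e^{2\pi L}$, and let $Q_k$ be its restriction to the $k$th sector.
Since the semigroup is compact, the number of eigenvalues of $Q$ outside the
closed unit disc equals the number of unstable eigenvalues of $L$. The same
holds in each sector. We shall apply Lemma \ref{count}, with a fixed large
$n$.

\begin{lemma}\label{smooth}
For $0<\nu\le1$ we have $\|e^{tL}\|_\op\le e^{Ct}$ and
$\|(1+\nu A)^2Q\|_\op\le C$. Consequently there is $C_1$ such that
\[
 \|Q\|_{\rm tr}\le C_1\nu^{-3/2},\qquad\|Q_k\|_{\rm tr}\le C_1\nu^{-1}.
\]
\end{lemma}

\begin{proof}
Let $w=e^{tL}w_0$ and $y_j=|A^{j/2}w|^2$. Differentiate the equation $j$
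times and take the inner product with the corresponding derivative of $w$.
The top-order transport term vanishes, and $\bar u$ is bounded in
$C^\infty$, so
\[
 y_j'+2\nu y_{j+1}\le Cy_j\qquad\hbox{for }0\le j\le4 .
\]
Hence $Z=\sum_{j=0}^4(\nu t)^jy_j/j!$ satisfies $Z'\le CZ$. This proves the
first two bounds. The others follow by summing $(1+\nu|\xi|^2)^{-2}$ over
$\xi\in\Z^3$, or over those $\xi$ with $\xi_1=k$.
\end{proof}

Along the trajectory $X_t(x)$, consider the equations
\begin{equation}\label{wkb}
 \dot\zeta=-\zeta_1\nabla a,\qquad
 \dot b=-(b\cdot\nabla a)\Big(e_1-\frac{2\zeta_1\zeta}{|\zeta|^2}\Big)
 -|\zeta|^2b ,
\end{equation}
with $\zeta(0)\ne0$. They preserve $\zeta_1$ and the condition
$b\cdot\zeta=0$. The vector $\zeta(t)$ is $2\pi$-periodic, and its length is
comparable to $|\zeta(0)|$. Let $m_\nu(x,\zeta)$ be the linear map
$b(0)\mapsto b(2\pi)$ of the plane $\zeta^\perp$, where $\zeta=\zeta(0)$.
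Let $m$ be the same map for $a=a_0$, and put
\[
 p_n(\zeta)=\big\langle\tr m(\cdot,\zeta)^n\big\rangle ,
\]
the average being over $x\in\Omega$. We have $m=e^{-E}m_*$, where
$E=\int_0^{2\pi}|\zeta(t)|^2dt$ is comparable to $|\zeta|^2$, and $m_*$ is
obtained by omitting the last term of (\ref{wkb}). The map $m_*$ is
continuous and homogeneous of degree zero in $\zeta$. Therefore
$|p_n(\zeta)|\le C_ne^{-c|\zeta|^2}$.

\begin{lemma}\label{trace}
Fix $n\ge1$ and $\kappa_0>0$, and put $\delta=\nu^{1/2}$. As $\nu\to0$,
\[
 \nu^{3/2}\tr Q^n\to\int_{\R^3}p_n\,d\zeta,\qquad
 \nu\tr Q_k^n-\int_{\R^2}p_n(\delta k,\zeta_2,\zeta_3)\,d\zeta_2\,d\zeta_3
 \to0,
\]
the second limit being uniform for $\kappa_0/2\le\delta k\le\kappa_0$.
\end{lemma}

\begin{proof}
We compute the traces in the orthonormal basis
$\varphi=b_0e^{i\xi\cdot x}$. Here $\xi\in\Z^3\setminus\{0\}$, and $b_0$
runs through a real orthonormal basis of $\xi^\perp$. Let $t_n(\xi)$ be the
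sum of the two numbers $(Q^n\varphi,\varphi)$. By Lemma \ref{smooth},
\begin{equation}\label{tail}
 |t_n(\xi)|\le C_n(1+|\delta\xi|^2)^{-2}.
\end{equation}
We claim that $t_n(\xi)-p_n(\delta\xi)\to0$, uniformly for $|\delta\xi|$ in
compact subsets of $(0,\infty)$. Given this and (\ref{tail}), both
assertions follow from the convergence of Riemann sums.

To prove the claim, put $\phi(x,t)=\delta\xi\cdot X_{-t}(x)$. Then
$e^{i\phi/\delta}$ is periodic in $x$ and constant along trajectories, and
$\zeta=\nabla\phi$ solves the first equation in (\ref{wkb}). Let $b(x,t)$
solve the second equation along trajectories, with $b(x,0)=b_0$. The fields
$\zeta$, $b$ and $|\zeta|^{-1}$ are bounded with all their derivatives,
uniformly for $0\le t\le2\pi n$ and $\delta\xi$ in the stated range. Define
\[
 W=\delta\,\nabla\times\Big(\frac{i\,\zeta\times b}{|\zeta|^2}\,
 e^{i\phi/\delta}\Big)=(b+\delta b_1)e^{i\phi/\delta}.
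\]
Here $b_1$ is also bounded with all its derivatives. The field $W$ is
divergence free with zero average, and $W(0)=\varphi$. Since
$\nu=\delta^2$, equation (\ref{wkb}) gives
\[
 \partial_tW+(e_3+\bar u)\cdot\nabla W+W\cdot\nabla\bar u-\nu\Delta W
 =q\,\zeta\,e^{i\phi/\delta}+O(\delta),\qquad
 q=\frac{2\zeta_1(b\cdot\nabla a)}{|\zeta|^2}.
\]
The main term on the right equals
$\nabla(-i\delta q\,e^{i\phi/\delta})+O(\delta)$. Applying $P$ we find that
$\partial_tW-LW=O(\delta)$ in $H$. By Lemma \ref{smooth},
$Q^n\varphi=W(2\pi n)+O(\delta)$ in $H$. By (\ref{return}),
\[
 W(x,2\pi n)=m_\nu(x,\delta\xi)^nb_0\,e^{i\xi\cdot x}+O(\delta).
\]
Hence $t_n(\xi)=\langle\tr m_\nu(\cdot,\delta\xi)^n\rangle+O(\delta)$. Since
$m_\nu\to m$ uniformly on compact sets, the claim follows.
\end{proof}

\begin{lemma}\label{floquet}
There are positive constants $\kappa_0$, $c_2$ and $C_2$ such that, for
every even $n\ge2$ and every $\kappa\in[\kappa_0/2,\kappa_0]$, both
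\[
 \int_{\R^3}p_n\,d\zeta\qquad\hbox{and}\qquad
 \int_{\R^2}p_n(\kappa,\zeta_2,\zeta_3)\,d\zeta_2\,d\zeta_3
\]
are at least $c_2e^{2n}-C_2$.
\end{lemma}

\begin{proof}
Let $\zeta_1\ne0$, and put $\eta=(\zeta_2,\zeta_3)/\zeta_1$. Use
$\beta=(b_2,b_3)$ as coordinates on $\zeta^\perp$. The equations that define
$m_*$ become
\begin{equation}\label{hol}
 \dot\eta=-(\partial_2a_0,\partial_3a_0),\qquad
 \dot\beta=-\frac{2(\beta\cdot\dot\eta)}{1+|\eta|^2}\,\eta .
\end{equation}
The matrix in the second equation has trace
$-\frac d{dt}\log(1+|\eta|^2)$, and $\eta$ is periodic. So $\det m_*=1$. The
eigenvalues of $m_*$ are therefore real or of modulus one, and for even $n$
\begin{equation}\label{neg}
 \tr m^n\ge-2e^{-nE}\ge-2e^{-c|\zeta|^2}.
\end{equation}

Now take the trajectory with $x_2=\pi/4$ and $x_3=t$. On it
$\dot\eta=\sqrt2(\cos t,\sin t)$, and we choose the solution
$\eta=\sqrt2(\sin t,-\cos t)$. Writing
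\[
 \beta=\beta_1(\sin t,-\cos t)+\beta_2(\cos t,\sin t)
\]
turns the second equation of (\ref{hol}) into
\[
 \dot\beta_1=-\beta_2/3,\qquad\dot\beta_2=-\beta_1 .
\]
At this point the eigenvalues of $m_*$ are $e^{\pm2\pi/\sqrt3}$, and
$2\pi/\sqrt3>3$. By continuity, $m_*$ has a real eigenvalue greater than
$e^3$ for all $(x,\eta)$ in some bounded open set ${\cal O}$. Choose
$\kappa_0$ so small that $E\le1$ when $(x,\eta)\in{\cal O}$ and
$0<\zeta_1\le\kappa_0$. There $\tr m^n\ge e^{2n}$. Integrate this bound over
that set, and integrate (\ref{neg}) over its complement.
\end{proof}

\begin{proposition}\label{many}
There is an even $n$ such that, for all small $\nu$ and all integers $k$
with $\kappa_0/2\le\nu^{1/2}k\le\kappa_0$,
\[
 |\tr Q^n|-\|Q\|_{\rm tr}\ge\nu^{-3/2},\qquad
 |\tr Q_k^n|-\|Q_k\|_{\rm tr}\ge\nu^{-1}.
\]
\end{proposition}

\begin{proof}
The constants $C_1$, $c_2$ and $C_2$ do not depend on $n$. Choose an even
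$n$ with $c_2e^{2n}-C_2\ge C_1+2$, and apply Lemmas \ref{smooth},
\ref{trace} and \ref{floquet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) Let $w=v-u$. Since $u$ is smooth, the weak--strong energy argument
gives, in integrated form,
\[
 \frac12\frac d{dt}|w|^2+\nu\|w\|^2\le M|w|^2-\mu(I_hw,w)
 \le\Big(M-\frac\mu2\Big)|w|^2+\frac{\mu c_0h^2}2\|w\|^2 .
\]
Hence $\frac d{dt}|w|^2+\nu|w|^2\le0$.

(b) By Lemma \ref{smooth}, $\|Q\|_\op\le C_0$ with $C_0$ independent of
$\nu$. By Proposition \ref{many} and Lemma \ref{count}, the number of
unstable eigenvalues of $L$ lies between $C_0^{-n}\nu^{-3/2}$ and
$C_1\nu^{-3/2}$. In the same way, with $K=\kappa_0\nu^{-1/2}$, each sector
with $K/2\le k\le K$ contains an unstable eigenvalue. Lemma \ref{hide} gives
the hidden motion.

(c) The linearization of the nudged equation at $\bar u$ is $L-{\cal K}$,
and $\|e^{t(L-{\cal K})}\|_\op\le e^{(C+\mu_0)t}$. If ${\cal K}$ has rank
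$N$, then $\|{\cal K}\|_{\rm tr}\le\mu_0N$. Duhamel's formula
\[
 e^{t(L-{\cal K})}-e^{tL}=-\int_0^te^{(t-s)(L-{\cal K})}\,{\cal K}\,
 e^{sL}\,ds
\]
shows that the left side has trace norm at most $C(\mu_0)N$ for
$0\le t\le2\pi n$. Therefore $\tilde Q=e^{2\pi(L-{\cal K})}$ satisfies
\[
 |\tr\tilde Q^n|-\|\tilde Q\|_{\rm tr}\ge\nu^{-3/2}-2C(\mu_0)N .
\]
This is positive if $N\le c(\mu_0)\nu^{-3/2}$ with $c(\mu_0)$ small. By
Lemma \ref{count}, $L-{\cal K}$ then has an unstable eigenvalue. The
unstable manifold gives a solution $v\ne\bar u$ that tends to $\bar u$ as
$t\to-\infty$, so $\bar u$ is unstable.
\end{proof}

\section{Conclusions}

For uniformly smooth flows, the resolution needed for data assimilation is
$\max\{\nu^{1/4},\alpha^{1/2}\}$ in two dimensions and $\nu^{1/2}$ in three.
The difference has a simple source. In three dimensions an error at wave
number $k$ can grow at a rate independent of $k$, and only the viscous
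damping $\nu k^2$ stops it. In two dimensions, inequality (\ref{key}) limits
the rate to $M/k^2$, and Proposition \ref{grow} shows that this order is
attained. This agrees with the contrast between the computations in
\cite{OT08,IC} and those in \cite{YYK,LME,ISKG}. It also shows that a slow
divergence of the two-dimensional threshold would be easy to miss in a
computation. The critical wave number in our example grows only like
$G^{1/8}$, the responsible instabilities are weak, and any fixed drag stops
the growth.

We have not settled the exact case computed in \cite{OT08}, where the force
is steady and the mean velocity is zero. Our examples need a wind, or
equivalently a time-periodic force. Our upper bounds assume a bound on the
reference solution that need not hold uniformly in $\nu$ on the whole
attractor, so for general solutions the threshold may be finer still. The
three-dimensional example is laminar, and its Kolmogorov length is of order
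$\nu^{1/2}$. Whether a fixed force can require the turbulent value
$\nu^{3/4}$ remains open. Finally, the lower bounds for arbitrary algorithms
concern Fourier modes and volume elements. Nodal values see high modes
through aliasing, and our argument does not apply to them.

\end{document}
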